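\documentclass[10pt,aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\keff}{k_{\mathrm r}}

\begin{document}

\title{Entanglement certification in SPDC at fixed brightness: the sharp limit on transverse position correlations over all spectral filters and crystal profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral filtering has been reported to narrow the position correlation of photon pairs from spontaneous parametric down-conversion (SPDC) by 10--12\%. We determine how narrow this correlation can be at a given pair rate and bandwidth. In the paraxial low-gain model, every filter, pump profile and longitudinal crystal structure obeys $\sigma^2\geq\ell/(16\pi\keff)$. Here $\sigma$ is the rms signal--idler separation along one axis, $\keff=k_sk_i/(k_s+k_i)$, and $\ell$ is the length of an equally bright uniform crystal. The constant is sharp. It is approached by a tapered grating whose phase slips by one period, which emits a double-Gaussian state. At finite bandwidth we find the exact optimum for a family of filters, and we show that the width must eventually grow as the square root of the bandwidth. At the rate and bandwidth of the reported non-degenerate optimum, about $8.6\um$, the best possible width lies between $3.73$ and $3.89\um$, and the Reid product falls by the same factor of 2.2. For a uniform crystal in the one-axis model we prove that no filter narrows the rms width by 3.8\% or more. All results are analytical.
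\end{abstract}

\maketitle

\section{Introduction}

The transverse correlations of photon pairs from spontaneous parametric down-conversion (SPDC) are a standard resource for tests of the Einstein--Podolsky--Rosen (EPR) criterion~\cite{reid,howell,walborn}, and their near-field width limits the resolution of quantum imaging~\cite{basset}. For a uniform crystal of length $L$ this width scales as $\sqrt L$~\cite{schneeloch}. Thin crystals therefore give tight correlations~\cite{okoth}, but they emit fewer pairs into a given spectral band.

Frequency and emission angle are coupled in SPDC~\cite{gatti}, so a spectral filter offers a second control. Kuniyil, Ali and Al-Kuwari~\cite{kuniyil1} simulated a Gaussian filter behind a uniform non-degenerate BBO crystal. They reported a flat--dip--rise dependence of the conditional position width on bandwidth, with a gain of about 10\% at 1.35 times the phase-matching bandwidth. They recommended this filter together with the shortest crystal that supplies the required rate. A sequel~\cite{kuniyil2}, using Gaussian fits, found gains of up to 12\% in degenerate periodically poled KTP. Both studies keep one transverse axis. Donkersloot and Sondenheimer~\cite{donkersloot} recently showed that, with both axes kept, the second moments of the uniform-crystal state diverge and the linear Reid criterion certifies nothing.

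The crystal itself can also be designed. Gaussian apodization is an established way to shape spectra~\cite{branczyk,pickston}, and Baghdasaryan \emph{et al.}~\cite{baghdasaryan} optimized poling for spatial purity. Trade-offs involving brightness have been studied for single-mode collection~\cite{bennink,sevilla}. To our knowledge, no bound has been given on the multimode position correlation available at a given brightness.

This paper makes three contributions. \emph{First}, we prove such a bound for all filters and all longitudinal crystal profiles, with stronger forms at finite bandwidth (Theorem~\ref{th:bound}). \emph{Second}, we construct gratings that show the bound to be sharp (Theorem~\ref{th:design}). At equal rate and bandwidth they improve on the optimized widths of Refs.~\cite{kuniyil1} and~\cite{kuniyil2} by factors of 2.2 and 1.7. They also satisfy the linear Reid criterion in two transverse dimensions without an aperture. \emph{Third}, we show how little a filter alone can do to the rms width of a uniform crystal (Theorem~\ref{th:uniform}).

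\section{Theory}

\subsection{SPDC in longitudinally structured crystals}

We consider low-gain, paraxial Type-0 or Type-I SPDC with a monochromatic pump, imaged without aberrations. The plane $z=0$ is the imaged plane. The crystal is described by the complex envelope $g(z)$ of its effective nonlinearity, normalized to the largest value the material allows:
\begin{equation}
|g(z)|\leq1 .
\end{equation}
We assume only that $g\neq0$ and that $g$ and $zg$ are square integrable, which includes every finite crystal. A uniform crystal has $g=1$ on an interval of length $L$. In a poled crystal the duty cycle sets $|g|$ and the displacement of the domains sets $\arg g$.

Let $K=k_s+k_i$, $\keff=k_sk_i/K$, and
\begin{equation}
\mathbf Q=\mathbf q_s+\mathbf q_i,\qquad
\mathbf p=(k_i\mathbf q_s-k_s\mathbf q_i)/K .
\end{equation}
The variable conjugate to $\mathbf p$ is the separation $\mathbf r=\mathbf x_s-\mathbf x_i$. Since $q_s^2/2k_s+q_i^2/2k_i=Q^2/2K+p^2/2\keff$, the longitudinal mismatch is
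\begin{align}
\Delta k_z&=D+\frac{p^2}{2\keff},\qquad D=\delta(\Omega)+d(\mathbf Q),\\
d(\mathbf Q)&=\frac{Q^2}{2K}-\frac{Q^2}{2k_p}-Q_y\tan\rho .
\end{align}
Here $\delta(\Omega)$ is the collinear mismatch at signal detuning $\Omega$, including any grating vector, and $\rho$ is the pump walk-off angle. We keep the frequency dependence of $\delta$. As usual, the coupling constant and the wavenumbers in the diffraction terms are held fixed across the passband. For a normalized pump angular spectrum $E$, the biphoton amplitude is
\begin{equation}
\Psi=E(\mathbf Q)\,f(\Delta k_z),\qquad f(u)=\int g(z)e^{iuz}\,dz .
\label{eq:psi}
\end{equation}
As in Ref.~\cite{kuniyil1}, frequencies add incoherently, weighted by a filter transmission $0\leq F(\Omega)\leq1$.

\subsection{Spatial uncertainty and brightness parameters}

Define
\begin{equation}
N(D)=\int_D^\infty\!|f|^2du,\quad
M(D)=\int_D^\infty\!(u-D)|f'|^2du .
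\label{eq:NM}
\end{equation}
Integration in polar coordinates gives $\int|f|^2d^2p=2\pi\keff N$ and $\int|\partial_{p_x}f|^2d^2p=2\pi M$. Let $\av{\cdot}$ be the average over $\Omega$ and $\mathbf Q$ with normalized weight proportional to $F(\Omega)|E(\mathbf Q)|^2$. By Parseval's theorem, on either transverse axis,
\begin{equation}
\sigma^2\equiv\mathrm{Var}(x_s-x_i)=\frac{\av M}{\keff\av N}.
\label{eq:sigma}
\end{equation}

At fixed pump power the pair rate is proportional to $\ell\int F\,d\Omega$, where
\begin{equation}
\ell=\av N/\pi .
\end{equation}
Thus $\ell$ measures the rate per unit filter bandwidth. For a uniform crystal $N(D)+N(-D)=2\pi L$, so $\ell=L$ whenever $D$ is distributed symmetrically about zero. We call $\ell$ the \emph{brightness length}.

Away from degeneracy $\delta$ is, to leading order, linear in $\Omega$. For linear dispersion we define
\begin{equation}
B=\left|\frac{d\delta}{d\Omega}\right|\int F\,d\Omega,\qquad b=\frac{\ell B}{4\pi}.
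\end{equation}
The bandwidth $B$ does not depend on which arm carries the filter, and $b$ is the total pair rate in natural units.

Reid's linear inference variance is $\Delta x_{s|i}^2=\min_G\mathrm{Var}(x_s-Gx_i)$, and likewise for momentum. EPR correlations are certified when $U=\Delta x_{s|i}\Delta q_{s|i}<1/2$~\cite{reid}. For finite $\eta=\sigma\sqrt{\mathrm{Var}\,Q_x}$, Appendix~\ref{app:reid} shows that
\begin{equation}
\frac{\sigma}{\sqrt{1+4\eta^2}}\leq\Delta x_{s|i}\leq\sigma,\qquad
\frac{\eta}{1+2\eta^2}\leq U\leq\eta .
\label{eq:reid}
\end{equation}
In all examples below $\eta<0.03$, so $\Delta x_{s|i}=\sigma$ and $U=\eta$ to within 0.2\%.

\section{Results}

\subsection{Lower bound on the near-field width}

\begin{theorem}\label{th:bound}
For every crystal profile, pump profile, filter and dispersion law,
\begin{equation}
\sigma^2\geq\sigma_0^2\equiv\frac{\ell}{16\pi\keff}.
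\label{eq:main}
\end{equation}
If $\sigma^2=(1+\zeta)\sigma_0^2$, then a fraction at least $1-\zeta/2$ of the pairs occupies the Gaussian relative-momentum mode $\exp(-\sigma_0^2p^2)$.

For linear dispersion, every filter also obeys
\begin{align}
\sigma^2&\geq\frac{\sigma_0^2}{1-b/2}&&(b\leq1),\label{eq:mid}\\
\sigma^2&\geq\frac{4b^2-1}{3b}\,\sigma_0^2&&(\text{all }b).\label{eq:wide}
\end{align}
For the one-sided exponential filter, $F=e^{-\delta/B}$ for $\delta\geq0$ and $F=0$ otherwise,
\begin{equation}
\sigma^2\geq\frac{\sigma_0^2}{1-b}\qquad(b\leq2/3).
\label{eq:exp}
\end{equation}
\end{theorem}

All four bounds follow from two identities, which we derive here. For a length $a>0$, put
\begin{equation}
h(u)=\int\frac{g(z)e^{iuz}}{a-iz}\,dz=\int_0^\infty e^{-at}f(u+t)\,dt .
\label{eq:h}
\end{equation}
Then $f=ah-h'$. The companion function $v=ah+h'$ is the Fourier transform of
\begin{equation}
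g_v(z)=g(z)\,\frac{a+iz}{a-iz},
\label{eq:gv}
\end{equation}
which is again an admissible profile. Write $N_v,M_v$ for the integrals~\eqref{eq:NM} formed with $v$, and let $P(D)=2a\int_D^\infty|h|^2du$. The constraint $|g|\leq1$ enters through Plancherel's theorem:
\begin{equation}
P(D)\leq2a\int_{-\infty}^{\infty}|h|^2du
=4\pi a\int\frac{|g|^2\,dz}{a^2+z^2}\leq4\pi^2 .
\label{eq:P}
\end{equation}

Direct expansion gives
\begin{align*}
|f|^2-|v|^2&=-2a\,(|h|^2)',\\
|f'|^2-|v'|^2&=-2a\,(|h'|^2)',\\
|f|^2+|v|^2&=2a^2|h|^2+2|h'|^2 .
\end{align*}
We integrate these over $u>D$, the second with weight $u-D$. The functions $h,h',h''$ are square integrable. Hence $h\to0$ at infinity, and $(u-D)|h'|^2\to0$ along a sequence of upper limits. The second line then yields $M=M_v+2a\int_D^\infty|h'|^2du$, where both sides may be infinite. Using the third line to eliminate the last integral, we obtain
\begin{align}
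N&=N_v+2a|h(D)|^2,\label{eq:I1}\\
M&=M_v+a(N+N_v)-a^2P .\label{eq:I2}
\end{align}

Now average Eq.~\eqref{eq:I2}, use $M_v\geq0$ and Eq.~\eqref{eq:P}, and choose $a=\ell/8\pi$. The result is
\begin{equation}
\av M\geq\frac{\ell^2}{16}+\frac{\ell}{8\pi}\av{N_v}.
\end{equation}
Division by $\keff\av N=\pi\keff\ell$ gives
\begin{equation}
\sigma^2\geq\sigma_0^2\left(1+2\av{N_v}/\av N\right),
\end{equation}
which proves Eq.~\eqref{eq:main}. By Eq.~\eqref{eq:h}, $2a|h(D)|^2$ is the squared overlap of $f(D+t)$ with the unit vector $\sqrt{2a}\,e^{-at}$, where $t=p^2/2\keff$. Equation~\eqref{eq:I1} therefore identifies $\av{N_v}/\av N$ as the fraction of pairs outside the Gaussian mode, and this fraction is at most $\zeta/2$. The finite-bandwidth bounds are proved in Appendix~\ref{app:band}.

\subsection{A grating that reaches the bound}

The proof indicates which crystal to use. Equality at $D=0$ needs $v(u)=0$ for $u>0$ and $|g|=1$. Both hold formally if $g_v$ is constant, that is, if $g=(a-iz)/(a+iz)$. We add a slow taper and a small offset $\epsilon>0$ of the grating vector:
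\begin{equation}
g(z)=\exp\left[-\frac{z^2}{2L_t^2}+i\epsilon z-2i\arctan\frac za\right].
\label{eq:design}
\end{equation}
The arctangent changes the phase by $2\pi$ in total. The grating thus slips by one poling period over a distance of a few times $a$.

\begin{theorem}\label{th:design}
Let the passband lie in $\delta\geq0$. Let $d(\mathbf Q)=0$, or take the limit of a wide Gaussian pump first. As $L_t\to\infty$ and then $\epsilon\to0$, the profile~\eqref{eq:design} gives
\begin{equation}
\sigma^2\to\frac{a}{2\keff},\qquad\ell\to8\pi a\,\av{e^{-2a\delta}},
\label{eq:limit}
\end{equation}
and the amplitude within the passband tends to
\begin{equation}
\Psi=4\pi a\,e^{-a\delta(\Omega)}\,E(\mathbf Q)\,e^{-ap^2/2\keff}.
\label{eq:dg}
\end{equation}
The same limits are approached by crystals of finite length.
\end{theorem}

The proof, with an estimate for finite $L_t$, is in Appendix~\ref{app:design}. For a Gaussian pump, Eq.~\eqref{eq:dg} is a double-Gaussian state whose spatial part is independent of frequency. Its conditional width is the same whether it is obtained from the covariance, from the true conditional distribution or from a Gaussian fit, and whether one or both axes are kept.

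For a narrow filter at $\delta=0$, Eq.~\eqref{eq:limit} gives $\ell=8\pi a$ and $\sigma=\sigma_0$. \emph{The constant in Eq.~\eqref{eq:main} is therefore sharp.}

For the exponential filter it gives $\ell=8\pi a/(1+2aB)$, which is equality in Eq.~\eqref{eq:exp}. This solves the crystal-design problem exactly for that filter at every $b\leq2/3$.

For a flat passband $0\leq\delta\leq B$ it gives $b=1-e^{-2aB}$. Let $\sigma_{\rm opt}$ be the infimum over all crystals, pumps and filters with given $\ell$ and $B$. Then
\begin{equation}
\frac1{1-b/2}\leq\frac{\sigma_{\rm opt}^2}{\sigma_0^2}\leq\frac1b\ln\frac1{1-b}\qquad(b<1).
\label{eq:bracket}
\end{equation}
Both sides equal $1+b/2+O(b^2)$, so the leading cost of bandwidth is also exact. In all three cases a prescribed $\ell$ can be met exactly, by taking $a$ slightly larger and multiplying $g$ by a constant below one.

The phase slip is essential. The taper $g=\exp(-z^2/2L_t^2)$ alone has $N(0)=\pi^{3/2}L_t$ and $M(0)=\pi L_t^2$. With a narrow filter at phase matching this gives $\sigma=4\sigma_0$, so it is 16 times dimmer than the optimum at equal width.

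The plain taper does show that Eq.~\eqref{eq:wide} has the right growth. It satisfies
\[
M(D)+M(-D)=\int|u-D||f'|^2du\leq2\pi L_t^2+\pi^{3/2}L_t^3|D| .
\]
A centered flat passband has $\av{|D|}=B/4$ and $\ell=\sqrt\pi L_t$, which gives $\sigma^2\leq(16+8\pi b)\sigma_0^2$. At fixed $\ell$, the optimal width is therefore flat for $b\ll1$ and of order $\sigma_0\sqrt b$ for $b\gg1$.

\subsection{Spectral filtering of a uniform crystal}

With both axes kept, a uniform crystal has $|f'|^2=L^2\cos^2(uL/2)/u^2+O(u^{-3})$ at its center plane. Then $M(D)=\infty$ for every $D$, and no spectral filter removes the divergence found in Ref.~\cite{donkersloot}. The variance is finite in the one-axis model, in which the other momentum components are set to zero. There the narrowband value is $\sigma_u^2=9L/(20\keff)$~\cite{schneeloch}.

\begin{theorem}\label{th:uniform}
For a uniform crystal in the one-axis model, every filter gives
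\begin{equation}
\sigma^2>\tfrac{25}{27}\,\sigma_u^2 ,
\end{equation}
so the rms width falls by less than $3.8\%$. If $D$ is distributed symmetrically about zero, then $\sigma\geq\sigma_u$.
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. The first bound is nearly attained: a narrow filter detuned to $D=-1/L$ gains 3.3\%. The second covers a centered Gaussian filter with linear dispersion, for which the rms width has no dip at any bandwidth.

Within this model, the 10\% dip is therefore not a property of the covariance estimator defined in Ref.~\cite{kuniyil1}. It may well describe the central peak of the distribution, which is what the fits of Ref.~\cite{kuniyil2} measure. (Reference~\cite{kuniyil1} prints a squared sinc in the amplitude. We use the sinc that follows from Eq.~\eqref{eq:psi}, as does Ref.~\cite{kuniyil2}.) The reported widths are smaller than the rms widths, so we use them as the more demanding benchmark.

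\subsection{Entanglement certification at equal rate and bandwidth}

The principal example of Ref.~\cite{kuniyil1} has $L=3$\,mm and wavelengths $405\to700+961$\,nm. The indices $n_s=1.664$ and $n_i=1.657$ give $\keff=6.28\um^{-1}$. The optimal Gaussian filter has a full width at half maximum of $1.35\times0.886\times2\pi/L$ in mismatch, and its area is $1.064$ times that width. Hence
\begin{equation}
\ell=3\,\mathrm{mm},\quad B=8.00/L,\quad b=0.637,
\end{equation}
and $\sigma_0=3.08\um$. Equation~\eqref{eq:bracket} becomes
\begin{equation}
3.73\um\leq\sigma_{\rm opt}\leq3.89\um .
\end{equation}
The upper value is 59\% below the reported narrowband width of $9.5\um$, compared with 10\% for the optimized filter.

When $d$ is independent of $Q_x$, a Gaussian pump of waist $w_0$ has $\mathrm{Var}\,Q_x=1/w_0^2$. The Reid product then improves in proportion to $\sigma$. Table~\ref{tab} collects the values. It includes a design with $L_t=5$\,mm, a taper comparable to that of fabricated crystals~\cite{pickston}.

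\begin{table}[t]
\caption{Position width and Reid product at equal pair rate, bandwidth, wavenumbers and peak nonlinearity ($\ell=3$\,mm, $B=8/\ell$, $w_0=500\um$). The first row is from Ref.~\cite{kuniyil1}. The others evaluate formulas of this paper.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Source & Width ($\mu$m) & $U$\\ \hline
Uniform crystal, filter at the dip & $\approx8.6$ & $\approx0.017$\\
Phase slip, $L_t=5$\,mm (App.~\ref{app:design}) & $\leq5.1$ & $\leq0.0102$\\
Phase slip, long taper & $3.89$ & $0.0078$\\
Lower bound, Eq.~\eqref{eq:mid} & $3.73$ & $0.0074$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The gain persists at degeneracy, where $\delta=-k''\Omega^2$ with $k''>0$. Reference~\cite{kuniyil2} finds its best widths, $8.0$--$8.2\um$ in 3\,mm of KTP, when the filter width equals the phase-matching bandwidth. Then $|\delta|=2.783/L$ at the half-maximum points, and $\av{|\delta|}=2.01/L$. Since $N(D)\leq\pi L+L^2|D|$, that source has $\ell\leq1.64L$.

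A flat filter of equal area spans a mismatch range of $3.15/L$. Choose the poling period so that this range starts at zero, which gives $\av\delta=2.10/L$. For $a=L/10$, Eq.~\eqref{eq:limit} and Jensen's inequality give $\ell\geq0.8\pi Le^{-0.421}>1.64L$. With $\keff\geq6.8\um^{-1}$ for KTP, the width is at most $4.7\um$.

\section{Discussion}

A pair born at a distance $z$ from the imaged plane acquires a separation of about $|z|p/\keff$. In a uniform crystal every slice emits into the same range of $p$, and the distant slices blur the correlation. In the profile~\eqref{eq:design} the local grating vector is shifted by $2a/(a^2+z^2)$. Large angles are thus phase matched only near the imaged plane, while distant slices contribute at small angles.

Arctangent poling phases have been used before to compensate the Gouy shift of focused beams in frequency doubling~\cite{major,shiloh}. Here the pump is collimated, and the phase is twice the Gouy phase of the relative-coordinate mode. The factor in Eq.~\eqref{eq:gv} is an elementary Blaschke factor. It is classical, in the theory of the Nehari problem, that such a factor produces a one-sided exponential transform with the least peak modulus~\cite{peller}. Our contributions are the width--brightness inequalities and their extremal SPDC source.

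The improvement has practical costs. The crystal must be patterned and several times longer than $\ell$. This favors poled materials, and the BBO wavenumbers in Table~\ref{tab} serve only to keep the comparison at equal parameters. The tapered wings emit strongly at $\delta<0$, so the filter needs a steep edge with good rejection on that side.

The lower bounds concern the rms width, and hence the linear Reid criterion. They do not constrain the fitted peak of a non-Gaussian distribution. They also do not cover cavities, relay optics between crystals, transverse poling or general pupil masks. Two questions remain open within the model: the exact optimum inside the bracket~\eqref{eq:bracket}, which is 4\% wide in $\sigma$ at the benchmark, and the sharp constant for $b\gg1$.

\section{Conclusion}

The position correlation of an SPDC source is limited by its brightness through the sharp inequality $\sigma^2\geq\ell/(16\pi\keff)$. Every source near this limit is nearly Gaussian in the relative coordinate, and a tapered grating with a one-period phase slip approaches it. Filtering a uniform crystal reduces the one-axis rms width by less than 3.8\%. Designing the crystal and the filter together reduces the reported non-degenerate optimum, and its Reid product, by a factor of 2.2 at the same rate and bandwidth. No source in the class considered can improve that width by more than a further 4\%.

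\appendix

\section{Reid variances}
\label{app:reid}

Let $\kappa_{s,i}=k_{s,i}/K$ and $X=\kappa_sx_s+\kappa_ix_i$. On one axis, $x_i=X-\kappa_sr$ and $q_i=\kappa_iQ-p$. The amplitude~\eqref{eq:psi} is even in $\mathbf p$, so $r$ and $p$ have zero mean and $\mathrm{Cov}(X,r)=\mathrm{Cov}(Q,p)=0$. Inferring $x_s$ from $x_i$ is equivalent to inferring $r$, and inferring $q_s$ from $q_i$ is equivalent to inferring $Q$. Linear regression gives
\begin{align*}
\Delta x_{s|i}^{-2}&=\sigma^{-2}+\kappa_s^2/\mathrm{Var}\,X,\\
\Delta q_{s|i}^{-2}&=1/\mathrm{Var}\,Q+\kappa_i^2/\mathrm{Var}\,p .
\end{align*}
The upper bounds in Eq.~\eqref{eq:reid} are immediate. The lower bounds follow from the uncertainty relations $\mathrm{Var}X\,\mathrm{Var}\,Q\geq1/4$ and $\sigma^2\,\mathrm{Var}\,p\geq1/4$, together with $(1+4\kappa_s^2\eta^2)(1+4\kappa_i^2\eta^2)\leq(1+2\eta^2)^2$.

\section{Bounds at finite bandwidth}
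\label{app:band}

We may assume $\av M<\infty$. At fixed $\mathbf Q$, regard the filter as a function of $D$, with $0\leq F\leq1$ and $\int F\,dD=B$. Put $C(u)=\int_{-\infty}^uF\,dD$ and
\[
J_\theta=\int F\,[M-(a+\theta)N]\,dD+4\pi^2a^2B .
\]
Equations~\eqref{eq:I1} and \eqref{eq:I2} give
\[
M-(a+\theta)N\geq(a-\theta)N_v-2a\theta|h|^2-a^2P .
\]
By Fubini's theorem, $\int FN_v=\int C|v|^2$ and $\int FP=2a\int C|h|^2$. By Eq.~\eqref{eq:P}, $4\pi^2\geq2a\int|h|^2$. Therefore
\begin{equation}
J_\theta\geq\int\Big\{(a-\theta)C|v|^2+2a\big[a^2(B-C)-\theta F\big]|h|^2\Big\}du .
\label{eq:J}
\end{equation}
If $J_\theta\geq0$ for every $\mathbf Q$, with $\theta=\gamma a^2B$, then averaging gives
\[
\av M\geq\pi\ell a-4\pi^2a^2(1-\gamma b).
\]
The choice $a=\ell/[8\pi(1-\gamma b)]$ then yields
\begin{equation}
\sigma^2\geq\frac{\sigma_0^2}{1-\gamma b},\qquad aB=\frac{b}{2(1-\gamma b)} .
\label{eq:gamma}
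\end{equation}

\emph{Exponential filter.} Here $B-C\geq BF$ everywhere. With $\gamma=1$, both terms in Eq.~\eqref{eq:J} are nonnegative when $aB\leq1$. By Eq.~\eqref{eq:gamma} this condition is $b\leq2/3$, which proves Eq.~\eqref{eq:exp}.

\emph{Arbitrary filter.} Take $\gamma=1/2$ and let $W=C(B-C)\geq0$. Since $F\leq1$,
\[
2(B-C)-BF\geq F(B-2C)=W' .
\]
Integration by parts, with $h'=v-ah$, gives
\[
\int W'|h|^2=\int W\big(2a|h|^2-2\,\mathrm{Re}\,\bar hv\big)\geq-\frac1{2a}\int W|v|^2 .
\]
Using $W\leq BC$ in Eq.~\eqref{eq:J}, we find $J_\theta\geq a(1-aB)\int C|v|^2$. The condition $aB\leq1$ is now $b\leq1$, which proves Eq.~\eqref{eq:mid}.

\emph{Wide filters.} Apply the map $f\mapsto v$ repeatedly, with parameters $a_0,a_1,\dots$, and call the successive integrals $N_k,M_k$, starting from $N_0=N$ and $M_0=M$. By Eq.~\eqref{eq:gv} every step preserves $|g|\leq1$. Equations~\eqref{eq:P} and \eqref{eq:I1} and $F\leq1$ give $\av{N_k-N_{k+1}}\leq4\pi^2/B$. Hence
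\[
\av{N_k}\geq(4\pi^2/B)\,(b-k)_+ ,
\]
where $(x)_+=\max(x,0)$. For $0\leq k<b$, set $c_k=(b-k)_++(b-k-1)_+$ and $a_k=c_k/2B$. Equation~\eqref{eq:I2} gives $\av{M_k}-\av{M_{k+1}}\geq\pi^2c_k^2/B^2$. Summing over $k$,
\[
\sigma^2\geq\sigma_0^2\,S(b)/b^2,\qquad S(b)=\sum_kc_k^2 .
\]
Let $T(b)=(4b^3-b)/3$. For $b\leq1$, $S=b^2\geq T$. For $b>1$, both $S(b)-S(b-1)$ and $T(b)-T(b-1)$ equal $(2b-1)^2$. So $S\geq T$ for all $b$, which proves Eq.~\eqref{eq:wide}.

\section{The phase-slip grating}
\label{app:design}

The factor $e^{i\epsilon z}$ only translates $f$. We omit it and take $D=\delta+\epsilon\geq\epsilon$. Then $g_v$ is the Gaussian taper, and solving $h'+ah=v$ gives
\begin{align}
v(u)&=\sqrt{2\pi}\,L_t\,e^{-L_t^2u^2/2},\\
h(u)&=2\pi\,e^{a^2/2L_t^2-au}\,\Phi(L_tu-a/L_t),\label{eq:hexp}
\end{align}
where $\Phi$ is the standard normal distribution function. As $L_t\to\infty$, uniformly for $D\geq\epsilon$, we have $N_v\to0$, $M_v\to0$ and $e^{aD}h(D)\to2\pi$. Hence $P\to4\pi^2e^{-2aD}$, and Eqs.~\eqref{eq:I1} and \eqref{eq:I2} give
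\[
N\to8\pi^2a\,e^{-2aD},\qquad M\to4\pi^2a^2e^{-2aD}.
\]
Also $f=2ah-v\to4\pi ae^{-au}$ in $L^2(\epsilon,\infty)$. Letting $\epsilon\to0$ proves Eqs.~\eqref{eq:limit} and \eqref{eq:dg}.

At fixed $L_t$ the profile is a Schwartz function. A smooth cutoff at large $|z|$ therefore changes $N$ and $M$ by an arbitrarily small amount on $D\geq0$, so finite crystals suffice. Moreover $N$ and $M$ have bounded derivatives. The term $d(\mathbf Q)$ thus changes their averages by $O(\av{|d|})$, which vanishes for a wide pump. This completes the proof of Theorem~\ref{th:design}.

\emph{Finite taper.} Let $\beta^2=\av{N_v}/\av N\leq1$. The triangle inequality for $2ah=f+v$ gives $2a\av P\geq(1-\beta)^2\av N$. Substitution in Eq.~\eqref{eq:I2} yields
\begin{equation}
\keff\sigma^2\leq\frac a2(1+\beta)^2+\frac{\av{M_v}}{\av N}.
\label{eq:finite}
\end{equation}
Take $d=0$ and a flat passband $\epsilon\leq D\leq\epsilon+B$. Put $Y=\epsilon L_t$ and $I=\int_Y^\infty e^{-t^2}dt$. Extending the $D$ integrals to infinity gives
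\begin{align*}
B\av{N_v}&\leq\pi\big(e^{-Y^2}-2YI\big),\\
B\av{M_v}&\leq\tfrac{\pi}{4}L_t\big[(3+2Y^2)I-Ye^{-Y^2}\big].
\end{align*}
From $N\geq2a|h|^2$, Eq.~\eqref{eq:hexp} and $\Phi^2\geq1-2(1-\Phi)$,
\[
b\geq e^{-2a\epsilon}\Big[1-e^{-2aB}-\frac{4a}{L_t}\int_{Y-a/L_t}^\infty(1-\Phi)\,dt\Big].
\]
Choose $L_t=5$\,mm, $a=0.27$\,mm, $\epsilon=0.3\,\mathrm{mm}^{-1}$ and $B=(8/3)\,\mathrm{mm}^{-1}$. Then $b>0.64$, so $\ell>3$\,mm and $B\av N>8\pi$. Also $B\av{N_v}<0.049$ and $B\av{M_v}<0.27$\,mm. Equation~\eqref{eq:finite} gives $\keff\sigma^2<0.159$\,mm, or $\sigma<5.1\um$.

\section{Uniform crystal in the one-axis model}
\label{app:uniform}

The amplitude at the center plane is real, so imaging another plane only adds a nonnegative term to $\int|\partial_pf|^2dp$. It suffices to treat the center plane. Put $\nu=-DL$ and $\xi=p\sqrt{L/4\keff}$, and let $j_0(t)=\sin t/t$ and $j_1=-j_0'$. Then $\sigma^2=(L/4\keff)\av m/\av n$, where
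\begin{align*}
n(\nu)&=\pi^{-1/2}\int j_0^2(\xi^2-\nu/2)\,d\xi,\\
m(\nu)&=\pi^{-1/2}\int4\xi^2j_1^2(\xi^2-\nu/2)\,d\xi .
\end{align*}
We must show that $m>5n/3$ everywhere, and that the even part of $m-9n/5$ is nonnegative.

Integration by parts gives $m'=\pi^{-1/2}\int j_1^2\,d\xi>0$. The functions $j_0^2(t)$ and $j_1^2(t)$ are the integrals of $e^{2it\tau}$ over $|\tau|\leq1$ with weights $1-|\tau|$ and $(1-3|\tau|+2|\tau|^3)/3$. The Fresnel integral over $\xi$ therefore gives
\begin{align*}
n&=\sqrt2\int_0^1\frac{1-\tau}{\sqrt\tau}\cos\left(\nu\tau-\frac\pi4\right)d\tau,\\
m'&=\sqrt2\int_0^1\frac{1-3\tau+2\tau^3}{3\sqrt\tau}\cos\left(\nu\tau-\frac\pi4\right)d\tau .
\end{align*}
The Weber--Schafheitlin integral $\int_0^\infty t^{1/2}j_1^2\,dt=3\sqrt\pi/5$ fixes $m(0)=12/5$. Hence
\begin{align*}
n={}&\frac43+\frac{4\nu}{15}-\frac{2\nu^2}{35}-\frac{2\nu^3}{189}+\frac{\nu^4}{594}+\frac{\nu^5}{4290}+\cdots,\\
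m={}&\frac{12}5+\frac{4\nu}{21}-\frac{2\nu^2}{135}+\frac{2\nu^3}{385}+\frac{5\nu^4}{4914}\\
&-\frac{7\nu^5}{44550}-\frac{\nu^6}{48620}+\cdots .
\end{align*}
Let $\alpha_k=4\sqrt2/[(2k+1)(2k+3)]$. Since $|1-3\tau+2\tau^3|\leq3(1-\tau)$, we have $|n^{(k)}|\leq\alpha_k$ and $|m^{(k+1)}|\leq\alpha_k$ for all $\nu$. These bound the Taylor remainders below. In particular $m/n=9/5$ at $\nu=0$ and $m/n\approx1.683$ at $\nu=1$.

\emph{Range $\nu\geq4$.} The sixth-order polynomial and its remainder give $m(\nu)\geq m(4)>3.272-0.095>3.17$. The weight in the integral for $n$ is decreasing, so the part beyond the first zero of the cosine is nonpositive. Thus
\[
n\leq\sqrt2\int_0^{3\pi/16}(1-\tau)\tau^{-1/2}d\tau<1.75,
\]
and $m/n>9/5$.

\emph{Range $\nu\leq-4$.} Put $y=-\nu/2\geq2$. From $j_0^2\leq t^{-2}$ we get $\sqrt\pi\,n\leq(\pi/2)y^{-3/2}$. From $j_1^2\geq t^{-2}\cos^2t-t^{-3}\sin2t$ and the second mean value theorem,
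\[
R(t)\equiv\int_t^\infty j_1^2\,dt'\geq\frac1{2t}-\frac1{2t^2}-\frac1{t^3}.
\]
Inserting this in $\sqrt\pi\,m=2\int_y^\infty(t-y)^{-1/2}R(t)\,dt$ gives $m/n\geq2y-1-3/(2y)\geq9/4$.

\emph{Range $0\leq\nu\leq4$.} Let $H=m-5n/3$. Its remainder after fifth order is at most $0.000123\,\nu^6$ in magnitude. So $H\geq A(\nu)+\nu^3Z(\nu)$, with
\begin{align*}
A&=0.1777-0.254\nu+0.0804\nu^2,\\
Z&=0.0228-0.0018\nu-0.00055\nu^2-0.000123\nu^3 .
\end{align*}
On $[0,2]$, $Z>0.016$ and $\nu^3\geq3\nu-2$. Hence $H\geq0.1457-0.206\nu+0.0804\nu^2$, which has negative discriminant and is positive. On $[2,3]$, $A>-0.009$ and $\nu^3Z>0.07$. On $[3,4]$, $A>0.13$ and $\nu^3Z>-0.07$. Thus $H>0$ throughout.

\emph{Range $-4\leq\nu\leq0$.} With $t=-\nu$,
\begin{align*}
H\geq{}&0.177+0.253t+t^2(0.080-0.023t-0.0018t^2)\\
&+t^5(0.00054-0.000123t).
\end{align*}
The third term is at least $-0.17t$ and the last is nonnegative, so $H>0$.

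Finally, for $|\nu|\leq4$ the same remainder bounds show that the even part of $m-9n/5$ is at least
\[
\nu^2\,(0.088-0.0021\nu^2-0.00013\nu^4)\geq0 .
\]
For $|\nu|\geq4$ it is positive by the first two cases. This proves Theorem~\ref{th:uniform}.

\end{document}
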